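# Quasi-Frobenius algebras in arbitrary tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimizu gave nine equivalent conditions for an algebra in a finite tensor category to be quasi-Frobenius. We prove that the first seven are equivalent in every tensor category, with no assumption on projective objects or on the number of simple objects, and we determine when the other two hold. The main step is a left–right symmetry theorem that also covers artinian ind-algebras. We add criteria in terms of two-sided ideals, which are new already for finite tensor categories. Finally, we construct a simple algebra in the Delannoy category that is not quasi-Frobenius, and hence not exact.

## 1. Introduction

Let $k$ be any field. A *tensor category* $\mathcal C$ is an essentially small $k$-linear abelian rigid monoidal category with bilinear tensor product, simple unit, finite-dimensional Hom spaces and objects of finite length. It is *finite* if it has enough projectives and finitely many simple objects.

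For an algebra $A$ in $\mathcal C$, write $\text{mod-}A$ and $A\text{-mod}$ for the categories of right and left modules. The internal Hom of right modules is defined by
$$\operatorname{Hom}(X,[M,N])=\operatorname{Hom}_A(X\otimes M,N).$$
A module $P$ is *$\mathcal C$-projective* if $[P,-]$ is exact, and *$\mathcal C$-injective* if $[-,P]$ is exact. It is a *progenerator* if it is $\mathcal C$-projective and $[P,M]\ne0$ for all $M\neq0$.

The algebra $A$ is *quasi-Frobenius* (QF) if the right module $A$ is $\mathcal C$-injective. It is *Frobenius* if $A\cong A^*$ as right modules, and *exact* if all right modules are $\mathcal C$-projective. "Ideal" means two-sided ideal unless stated otherwise.

Put $DM=[M,A]$, a left module. Let $D'$ be the mirror-image functor from left to right modules. The *relative Serre functor* is $\mathbb SM=(DM)^*$, as in [S].

### Previous results

**Theorem** (Shimizu [S, Theorem 1.2]). *If $\mathcal C$ is finite, the following are equivalent.*

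1. *$A$ is QF.*
2. *The right module $A^*$ is $\mathcal C$-projective.*
3. *Every $\mathcal C$-projective right module is $\mathcal C$-injective.*
4. *Every $\mathcal C$-injective right module is $\mathcal C$-projective.*
5. *$\mathbb S$ is an equivalence.*
6. *$\mathbb S$ is exact.*
7. *The right adjoint of $\mathbb S$ is exact.*
8. *The Nakayama functor of $\text{mod-}A$ is an equivalence.*
9. *$A$ is Morita equivalent to a Frobenius algebra.*

The proof passes through (8) and the classical theory of finite-dimensional self-injective algebras. It needs both projective objects and finitely many simple objects.

Several related results have appeared since.

- Coulembier, Stroiński and Zorman [CSZ, Theorem 7.1] proved that an algebra in a finite tensor category with $\operatorname{End}(\mathbf 1)=k$ is exact if and only if it has no nonzero nilpotent ideal. This settled the Etingof–Ostrik conjecture that simple algebras are exact, and Shimizu's conjecture that they are QF.
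- Fuchs, Schaumann, Schweigert and Wood [FSSW] constructed a partially defined relative Serre functor for Grothendieck–Verdier module categories. They showed that its fixed objects give Frobenius algebras.
- Coulembier and Sherman [CS, Theorem A(3)] extended the theorem of [CSZ] to well-fibered symmetric tensor categories over algebraically closed fields of positive characteristic. They list as a main open question whether artinian simple algebras are absolutely flat, which for algebras in $\mathcal C$ means exact. They found a simple ind-algebra that is not absolutely flat, but do not know whether it is artinian.
- Skryabin [Sk] constructed noncommutative Hopf algebras that are not flat over a finite-dimensional Hopf subalgebra. Such a subalgebra is a simple comodule algebra with a non-flat module, but it is Frobenius.

### New results

In Theorems A–D, $\mathcal C$ is an arbitrary tensor category.

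**Theorem A.** *For every algebra $A$ in $\mathcal C$, conditions (1)–(7) are equivalent to each other and to each of the following.*

10. *The left module $A$ is $\mathcal C$-injective, that is, $D'$ is exact.*
11. *Every right module embeds in $X\otimes A$ for some $X\in\mathcal C$.*
12. *Both $D$ and $D'$ send simple modules to simple modules or to zero.*

The main step holds more generally. Following [CS], an algebra $A$ in $\operatorname{Ind}\mathcal C$ is *right artinian* if the right module $X\otimes A$ has finite length for all $X\in\mathcal C$. For ind-algebras, $\text{mod-}A$ and $A\text{-mod}$ denote the modules of finite length.

**Theorem B.** *Let $A$ be a right artinian algebra in $\operatorname{Ind}\mathcal C$ such that $D$ is exact on $\text{mod-}A$. Then $A$ is left artinian, and $D,D'$ are mutually inverse anti-equivalences between $\text{mod-}A$ and $A\text{-mod}$. In particular, $D'$ is exact on $A\text{-mod}$.*

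For $\mathcal C=\mathrm{Vec}$ this is the classical symmetry theorem for artinian self-injective rings [L, §15], in the case of $k$-algebras.

For finite $\mathcal C$, condition (8) says that $\text{mod-}A$ is a *Frobenius category*: it has enough projectives and enough injectives, and they coincide. We use this form of (8) in general. Call a module $M$ *periodic* if $\mathbb S^nM\cong M$ for some $n\ge1$.

**Theorem C.** *Let $A\neq0$ be an algebra in $\mathcal C$.*

*(i) $\text{mod-}A$ is a Frobenius category if and only if $A$ is QF and $\mathcal C$ has enough projectives.*

*(ii) Condition (9) holds if and only if $A$ has a periodic progenerator. In that case $A$ is QF.*

*(iii) If $\mathcal C$ has enough projectives, then (9) holds if and only if $A$ is QF and each maximal ideal annihilates a periodic simple module.*

For finite $\mathcal C$, an autoequivalence permutes the finitely many simple modules. So Theorems A and C contain Shimizu's theorem. The examples in Section 4 show that (1) does not imply (9) in general, and that (iii) needs its hypothesis.

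**Theorem D.** *Let $A$ be an algebra in $\mathcal C$ with a nilpotent ideal $J$ such that $B=A/J$ is exact. Let $\sigma\subset A$ be the largest subobject with $\sigma J=0$. The following are equivalent.*

*(a) $A$ is QF.*

*(b) For every minimal ideal $U$, the restriction map $A=DA\to DU$ is an epimorphism.*

*(c) $J\sigma=0$, and $\sigma$ is an invertible $B$-bimodule.*

*(d) $D$ sends simple $A$-bimodules to simple bimodules or to zero.*

*(e) The restriction map $A\to DJ$ is an epimorphism.*

In the settings of [CSZ, Theorem 7.1] and [CS, Theorem A(3)], the hypothesis holds for every algebra, with $J$ the largest nilpotent ideal. Conditions (b) and (c) are modelled on the criteria of Ikeda and Nakayama for finite-dimensional algebras [I; L, §16].

**Theorem E.** *Over any field, the Delannoy category contains a simple algebra that is not QF, and hence not exact.*

The Delannoy category is semisimple and symmetric. So neither the Etingof–Ostrik conjecture nor Shimizu's conjecture extends to such categories, and the question of [CS] quoted above has a negative answer there. We do not address its commutative version. Since a simple algebra satisfies (b) trivially, the hypothesis of Theorem D cannot be dropped.

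To my knowledge, Theorems A–E are new apart from the special cases credited above.

## 2. Proof of Theorem B

We take $\mathcal C$ to be strict, with the duality conventions of [EGNO]. Thus, for $X\in\mathcal C$,
$$\operatorname{Hom}(Y\otimes X,Z)\cong\operatorname{Hom}(Y,Z\otimes X^*),\qquad \operatorname{Hom}(X\otimes Y,Z)\cong\operatorname{Hom}(Y,{}^*X\otimes Z).$$
The first adjunction also holds for left modules $Y,Z$, and the second for right modules. The tensor product on $\operatorname{Ind}\mathcal C$ is exact. Every ind-object is the directed union of its subobjects in $\mathcal C$.

In this section $A$ is an algebra in $\operatorname{Ind}\mathcal C$. A *free* module is one of the form $X\otimes A$ or $A\otimes X$ with $X\in\mathcal C$. If $A$ is right artinian, the objects of $\text{mod-}A$ are exactly the quotients of free right modules.

For a right module $M$ and a left module $N$, the definitions give
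$$\operatorname{Hom}_A(N,DM)\cong\operatorname{Hom}_{A,A}(N\otimes M,A)\cong\operatorname{Hom}_A(M,D'N).\tag{2.1}$$
Hence $D$ and $D'$ send cokernels to kernels, and
$$D(X\otimes M)\cong DM\otimes X^*,\qquad D'(N\otimes X)\cong{}^*X\otimes D'N.\tag{2.2}$$

Write $\eta_M:M\to D'DM$ and $\eta'_N:N\to DD'N$ for the units of (2.1). They are invertible on free modules, because the pairing $(A\otimes X^*)\otimes(X\otimes A)\to A$ identifies each factor with the dual of the other.

The classical proof of symmetry counts simple modules. Here there may be infinitely many, so we count idempotent ideals instead. Call a Serre subcategory of $\text{mod-}A$ *stable* if it is closed under $X\otimes-$ for all $X\in\mathcal C$. The next lemma is modelled on a correspondence of Jans for rings [J].

**Lemma 2.1.** *Let $A$ be right artinian. Then*
$$I\longmapsto\mathcal K_I=\{M\in\text{mod-}A: MI=0\}$$
*is an anti-isomorphism from the poset of idempotent ideals to the poset of stable Serre subcategories.*

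*Proof.* If $I^2=I$, then $\mathcal K_I$ is a stable Serre subcategory. Since $A/I\in\mathcal K_I$, we have $\mathcal K_I\subset\mathcal K_{I'}$ if and only if $I'\subset I$.

Conversely, let $\mathcal K$ be a stable Serre subcategory. The right ideals $I$ with $A/I\in\mathcal K$ are closed under finite intersections. As $A$ has finite length as a right module, there is a least such $I$.

Let $M\in\mathcal K$, and let $X\subset M$ be a subobject lying in $\mathcal C$. The action $X\otimes A\to M$ corresponds to a module map $A\to{}^*X\otimes M$. Its target lies in $\mathcal K$, so its kernel contains $I$. Thus $XI=0$, and taking the union over $X$ gives $MI=0$.

Applied to $M=A/I$, this shows that $I$ is two-sided. Any $M\in\text{mod-}A$ with $MI=0$ is a quotient of some $X\otimes(A/I)$, so it lies in $\mathcal K$. Hence $\mathcal K=\mathcal K_I$. Finally, $A/I^2$ is an extension of two modules in $\mathcal K$, so $I^2=I$ by minimality. ∎

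*Proof of Theorem B.*

**Step 1: $A$ is left artinian.** Let $L$ be a simple right module, and let $N\subset DL$ be a nonzero submodule. Choose a nonzero map $g:A\otimes X\to DL$ with image in $N$.

By (2.2), $A\otimes X\cong DF$ for a free right module $F$. By (2.1) and the invertibility of $\eta_F$, we have $g=Df$ for some nonzero $f:L\to F$. Since $L$ is simple, $f$ is a monomorphism. Since $D$ is exact, $g$ is an epimorphism, so $N=DL$.

Thus $DL$ is simple or zero, and $D$ preserves finite length. Every free left module has the form $DF$, so $A$ is left artinian. For $N\in A\text{-mod}$, the module $D'N$ embeds in a free right module. So $D'$ also preserves finite length.

**Step 2: $\eta'$ is invertible.** Since $D$ is exact, $DD'$ is right exact on $A\text{-mod}$. Every object of $A\text{-mod}$ has a presentation by free modules, and $\eta'$ is invertible on these. So $\eta'$ is invertible. In particular, $D$ is essentially surjective.

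**Step 3: $DM=0$ implies $M=0$.** Let $h<\infty$ be the maximal length of a chain of idempotent ideals. By Lemma 2.1 and its mirror image, $h$ is the maximal length of a chain of stable Serre subcategories in both $\text{mod-}A$ and $A\text{-mod}$. Choose such a chain
$$0=\mathcal L_0\subsetneq\mathcal L_1\subsetneq\dots\subsetneq\mathcal L_h$$
in $A\text{-mod}$.

The preimages $D^{-1}\mathcal L_i$ are Serre subcategories because $D$ is exact. They are stable by (2.2), and they increase strictly because $D$ is essentially surjective. If $D^{-1}\mathcal L_0$ were nonzero, we could prepend $0$ and obtain a chain of length $h+1$. Hence $D^{-1}\mathcal L_0=0$.

**Step 4: $\eta$ is invertible.** By Step 3, the exact functor $D$ reflects isomorphisms. The triangle identity $D(\eta_M)\circ\eta'_{DM}=\mathrm{id}$ and Step 2 show that $D(\eta_M)$ is invertible. So $\eta_M$ is invertible. ∎

**Remark 2.2.** If $M$ and $N$ are bimodules, so are $DM$ and $D'N$. Then (2.1) restricts to bimodule maps, with middle term $\operatorname{Hom}_{A,A}(N\otimes_AM,A)$, and the units are bimodule maps. So for a QF algebra in $\mathcal C$, the functors $D$ and $D'$ are also inverse anti-equivalences on bimodules in $\mathcal C$.

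## 3. Proof of Theorem A

From now on, all algebras and modules lie in $\mathcal C$.

Duality gives inverse anti-equivalences $M\mapsto{}^*M$ and $N\mapsto N^*$ between right and left modules. We have $\operatorname{Hom}_A(M,N^*)\cong\operatorname{Hom}(M\otimes_AN,\mathbf 1)$. This and its mirror image give
$$[M,N^*]\cong(M\otimes_AN)^*,\qquad D'N\cong{}^*(A^*\otimes_AN).\tag{3.1}$$
Thus $P$ is $\mathcal C$-projective if and only if $P\otimes_A-$ is exact. Also, $A$ is $\mathcal C$-projective and $A^*$ is $\mathcal C$-injective. Both classes are closed under $X\otimes-$, because
$$[X\otimes M,Y\otimes M']\cong Y\otimes[M,M']\otimes X^*.$$
Every right module $M$ is a quotient of $M\otimes A$. Dually, it is a submodule of $M\otimes A^*$.

By (2.1),
$$\operatorname{Hom}_A(\mathbb SM,M')\cong\operatorname{Hom}_A({}^*M',DM)\cong\operatorname{Hom}_A(M,D'({}^*M')).$$
So $\mathbb S$ has the right adjoint $D'({}^*-)$.

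The following lemma replaces the splitting arguments of [S], which use projective objects of $\mathcal C$.

**Lemma 3.1.**

*(a) Let $F\to P$ be an epimorphism of right modules with $P$ $\mathcal C$-projective. If $F$ is $\mathcal C$-injective, so is $P$.*

*(b) Let $i:E\to F$ be a monomorphism of right modules with $E$ $\mathcal C$-injective. Then $i\otimes_AN$ is a monomorphism for every left module $N$. If $F$ is $\mathcal C$-projective, so is $E$.*

*Proof.* (a) For every $M$, both arrows in
$$[P,F]\otimes[M,P]\to[P,P]\otimes[M,P]\to[M,P]$$
are epimorphisms. The composite factors through $[M,F]\to[M,P]$, which is therefore an epimorphism. If $F$ is $\mathcal C$-injective and $M'\subset M$, then $[M,F]\to[M',F]\to[M',P]$ is an epimorphism. It factors through $[M,P]\to[M',P]$, so $P$ is $\mathcal C$-injective.

(b) Similarly, the epimorphism
$$[E,M]\otimes[F,E]\to[E,M]\otimes[E,E]\to[E,M]$$
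factors through $[i,M]$. So $[i,M]$ is an epimorphism, which gives the first claim by (3.1). If $F$ is $\mathcal C$-projective and $M\to M''$ is an epimorphism, then $[F,M]\to[F,M'']\to[E,M'']$ is an epimorphism. It factors through $[E,M]\to[E,M'']$, so $E$ is $\mathcal C$-projective. ∎

*Proof of Theorem A.* The definition of $\mathbb S$ gives (1)⇔(6). Formula (3.1) and the formula for the right adjoint give (2)⇔(10)⇔(7).

Theorem B gives (1)⇒(10) and (1)⇒(5). Applied to $\mathcal C$ with the reversed tensor product, it gives (10)⇒(1). Clearly (5)⇒(6).

Lemma 3.1(a), applied to $P\otimes A\to P$, gives (1)⇒(3). Lemma 3.1(b), applied to $E\to E\otimes A^*$, gives (2)⇒(4). The implications (3)⇒(1) and (4)⇒(2) are immediate.

If (1) holds, then $M\cong D'DM$ embeds in the free module $D'(A\otimes DM)$, so (11) holds. Conversely, (11) implies (2) by Lemma 3.1(b) applied to an embedding of $A^*$ in a free module.

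Theorem B gives (1)⇒(12). Assume (12), and write $\ell$ for module length. By left exactness, $D$ and $D'$ do not increase $\ell$. A free module $F$ satisfies $F\cong D'DF$, so $\ell(DF)=\ell(F)$. For $M=F/K$ we get
$$\ell(F)=\ell(DF)\le\ell(DM)+\ell(DK)\le\ell(M)+\ell(K)=\ell(F).$$
Thus $\ell(DM)=\ell(M)$ for all $M$. A left exact functor that preserves lengths is exact, so (1) holds. ∎

We next record standard Morita theory (cf. [P]), with proofs to show that finiteness is not needed. Let
$$\theta_M:M\otimes_ADP\to[P,M]$$
be induced by $M\otimes[P,A]\cong[P,M\otimes A]\to[P,M]$.

**Lemma 3.2.** *For a right module $P$, the following are equivalent: $P$ is $\mathcal C$-projective; every $\theta_M$ is invertible; $\theta_P$ is an epimorphism.*

*If $P$ is a progenerator and $E=[P,P]$, then $P$ is an invertible $E$-$A$-bimodule with inverse $DP$. Every algebra Morita equivalent to $A$ arises in this way.*

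*Proof.* The map $\theta_M$ is invertible for free $M$. If $P$ is $\mathcal C$-projective, both sides are right exact in $M$, so every $\theta_M$ is invertible.

Suppose $\theta_P$ is an epimorphism. Then so is
$$[P,M]\otimes(P\otimes_ADP)\to[P,M]\otimes[P,P]\to[P,M].$$
This map factors through $\theta_M$, so every $\theta_M$ is an epimorphism. By naturality, $[P,-]$ preserves epimorphisms.

Let $P$ be a progenerator, and let $\varepsilon:DP\otimes_EP\to A$ be evaluation. Then $\varepsilon\otimes_ADP=DP\otimes_E\theta_P$ is invertible. The functor $-\otimes_ADP\cong[P,-]$ is exact and faithful, so $\varepsilon$ is invertible.

Finally, an equivalence $\text{mod-}E\to\text{mod-}A$ of $\mathcal C$-module categories preserves internal Homs. So it sends $E$ to a progenerator $P$ with $[P,P]\cong E$. ∎

Together with (3.1), this gives the usual property of a relative Serre functor:
$$[M,\mathbb SP]\cong[P,M]^*\qquad\text{for $\mathcal C$-projective }P.\tag{3.2}$$

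**Corollary 3.3.** *Exact faithful monoidal functors between tensor categories preserve and reflect $\mathcal C$-projectivity of modules and the QF property of algebras.*

*Proof.* Such a functor preserves duals, kernels and cokernels, so it preserves the map $\theta_P$. It also preserves and reflects epimorphisms. Apply Lemma 3.2, and then condition (2). ∎

## 4. Proof of Theorem C, and two examples

*Proof of (i).* We first recall that duals of projectives are projective. If $Q\in\mathcal C$ is projective, so are all $Q\otimes X$ and $X\otimes Q$. Hence tensoring with $Q$ splits short exact sequences. Therefore $\operatorname{Hom}(Q^*,-)\cong\operatorname{Hom}(\mathbf 1,Q\otimes-)$ is exact, and likewise for ${}^*Q$.

Suppose $\mathcal C$ has enough projectives. By duality, every object also embeds in a projective. We have
$$\operatorname{Hom}_A(Q\otimes M,-)\cong\operatorname{Hom}(Q,[M,-]),\qquad \operatorname{Hom}_A(-,Q\otimes M)\cong\operatorname{Hom}(Q^*,[-,M]).$$
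So $M$ is $\mathcal C$-projective if and only if $Q\otimes M$ is projective for all projective $Q$. Likewise, $M$ is $\mathcal C$-injective if and only if all these modules are injective.

It follows that $\text{mod-}A$ has enough projectives, namely the summands of the modules $Q\otimes A$. It also has enough injectives, namely the summands of the modules $Q\otimes A^*$. These classes coincide exactly when (1) and (2) hold, that is, when $A$ is QF.

It remains to show that a nonzero projective module $P$ forces $\mathcal C$ to have enough projectives. The forgetful functor has the exact right adjoint $-\otimes A^*$, so $P$ is projective in $\mathcal C$. Since $\mathbf 1$ is simple, each $X$ is a quotient of the projective object $P^*\otimes P\otimes X$. ∎

*Proof of (ii).* Let $G$ be a progenerator, let $E=[G,G]$, and let $\Phi=[G,-]:\text{mod-}A\to\text{mod-}E$ be the resulting equivalence. Naturally in $M$,
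$$\operatorname{Hom}_A(M,\mathbb SG)\cong\operatorname{Hom}(M\otimes_ADG,\mathbf 1)\cong\operatorname{Hom}(\Phi M,\mathbf 1)\cong\operatorname{Hom}_E(\Phi M,E^*).$$
So $\Phi\mathbb SG\cong E^*$. Thus $E$ is Frobenius if and only if $\mathbb SG\cong G$ (compare [S, FSSW]). By Lemma 3.2, condition (9) yields a periodic progenerator.

Conversely, let $G$ be a progenerator with $\mathbb S^nG\cong G$. The functor $\mathbb S$ is right exact, and $\mathbb S(X\otimes A)\cong X^{**}\otimes A^*$. So $G$, which lies in the essential image of $\mathbb S$, is a quotient of a $\mathcal C$-injective module.

By Lemma 3.2, $A$ is a quotient of $DG\otimes G$. Lemma 3.1(a) now shows that $A$ is QF. By (3.2) and condition (4), $\mathbb S$ preserves $\mathcal C$-projectives. Hence $G\oplus\mathbb SG\oplus\dots\oplus\mathbb S^{n-1}G$ is a progenerator fixed by $\mathbb S$, and (9) holds. ∎

*Proof of (iii).* Assume (9), and take a progenerator $G\cong\mathbb SG$. By (ii) and Theorem A, $\mathbb S$ is an equivalence. It permutes the finitely many isomorphism classes of simple quotients of $G$, so these are periodic.

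For a maximal ideal $\mathfrak m$ we have $[G,A/\mathfrak m]\neq0$. So there is a nonzero map $G\to X\otimes(A/\mathfrak m)$ for some $X$. A simple quotient of its image is periodic and is annihilated by $\mathfrak m$.

Conversely, let $A$ be QF. For each of the finitely many maximal ideals $\mathfrak m$, choose a periodic simple module $L_{\mathfrak m}$ annihilated by $\mathfrak m$. Let $G$ be the projective cover of $\bigoplus L_{\mathfrak m}$. It is periodic because $\mathbb S$ is an equivalence. It is $\mathcal C$-projective because it is a summand of a free module.

The kernel of $[G,-]$ is a stable Serre subcategory, so it equals some $\mathcal K_I$. If $I\ne A$, choose a maximal ideal $\mathfrak m\supset I$. Then $[G,L_{\mathfrak m}]=0$, which is impossible. So $I=A$ and $G$ is a progenerator. Now apply (ii). ∎

**Example 4.1.** Let $\mathcal C$ be the category of finite-dimensional $\mathbb Z$-graded vector spaces, and let $A=k[x]/(x^2)$ with $\deg x=1$. By Corollary 3.3, $A$ is QF. Its simple modules are the lines $k_d$ in degree $d$. We have $Dk_d=k_{1-d}$, so $\mathbb Sk_d=k_{d-1}$. No simple module is periodic, so (9) fails.

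**Example 4.2.** Let $\operatorname{char}k=0$ and $\mathcal C=\operatorname{Rep}\mathbb G_a$, the category of finite-dimensional spaces with a nilpotent operator $\partial$. Let $A=k[x]/(x^3)$ with $\partial x=x^2$. By Corollary 3.3, $A$ is QF. It has only one simple module, which is therefore periodic. Nevertheless (9) fails.

Indeed, by Corollary 3.3, a nonzero $\mathcal C$-projective module $P$ is free of some rank $r>0$ over the underlying local ring. Let $c(P)\in A/kx^2$ be the trace of the matrix of $\partial$ in an $A$-basis. A change of basis $g$ adds $\partial(\det g)/\det g\in kx^2$, so $c(P)$ is an isomorphism invariant.

The module $A^*$ is free on the functional $\lambda$ that extracts the coefficient of $x^2$, and $\partial\lambda=-\lambda x$. Since $\mathbb SP\cong P\otimes_AA^*$, we get $c(\mathbb S^nP)=c(P)-nrx$. So no progenerator is periodic.

## 5. Proof of Theorem D

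For an ideal $I$, the subobject $[A/I,M]\subset[A,M]=M$ is the largest one annihilated by $I$. In particular, $D(A/I)$ is the left annihilator $l(I)$, which is an ideal.

The first assertion of the next lemma is known [CS, §3.2].

**Lemma 5.1.** *An exact algebra $B$ is a finite product of simple exact algebras. Over a simple exact algebra, every nonzero right module is a progenerator.*

*Proof.* For an ideal $I$, the map $[B/I,B]\to[B/I,B/I]=B/I$ is an epimorphism. So $l(I)+I=B$.

The ideal $N=l(I)\cap I$ has square zero, so $N\subset l(N)$. Hence $B=l(N)+N=l(N)$, and $N=0$. Thus $B=I\times l(I)$. Both factors are exact, and the first assertion follows by induction on length.

If $B$ is simple and $P\ne0$, the kernel of $[P,-]$ is a stable Serre subcategory not containing $P$. By Lemma 2.1 it is zero. ∎

*Proof of Theorem D.* Write $B=\prod_jB_j$ with $B_j=A/\mathfrak m_j$ simple and exact. Then
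$$\sigma=DB=\bigoplus_j\sigma_j,\qquad \sigma_j=DB_j=l(\mathfrak m_j).$$

Since $J$ is nilpotent, it annihilates each simple $A$-bimodule $U$ on both sides. So $U$ is a $B_a$-$B_j$-bimodule for some $a,j$. Every right module map $X\otimes U\to A$ lands in $\sigma_j$. Lemma 3.2 over $B$ therefore gives bimodule isomorphisms
$$DU=[U,\sigma_j]\cong\sigma_j\otimes_{B_j}[U,B]\cong\sigma\otimes_B[U,B].\tag{5.1}$$
The exact algebra $B$ satisfies (2), so it is QF. By Remark 2.2, $[U,B]$ is a simple bimodule.

**(a)⇒(b)** is immediate. **(c)⇒(d)** follows from (5.1).

**(b)⇒(d).** Suppose $\sigma_j\neq0$, and choose a minimal ideal $U\subset\sigma_j$. It is a $B_i$-$B_j$-bimodule for some $i=i(j)$. The restriction map $A\to DU$ factors as
$$A\twoheadrightarrow B_i\hookrightarrow[U,U]\hookrightarrow[U,\sigma_j].$$
The middle arrow is a monomorphism because it is a nonzero algebra map out of a simple algebra. By (b), the last two arrows are isomorphisms.

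By Lemma 5.1, $U$ is a progenerator over $B_j$. So $[U,\sigma_j/U]=0$, and hence $U=\sigma_j$. By Lemma 3.2, $\sigma_j$ is an invertible $B_i$-$B_j$-bimodule. Now (5.1) gives (d).

**(d)⇒(e).** Write $\ell_b$ for bimodule length. By (d) and left exactness, $D$ does not increase $\ell_b$. In the exact sequence of bimodules $0\to DB\to A\to DJ$, the image of $A$ has length
$$\ell_b(A)-\ell_b(DB)\ \ge\ \ell_b(A)-\ell_b(B)\ =\ \ell_b(J)\ \ge\ \ell_b(DJ).$$
So this image is all of $DJ$.

**(e)⇒(a).** We follow the proof of the local flatness criterion. Define $\operatorname{Tor}^A_n(M,N)$ as the homology of the bar complex $M\otimes A^{\otimes\bullet}\otimes N$. Since $\otimes$ is exact, Tor has long exact sequences and commutes with $X\otimes-$. Moreover, $\operatorname{Tor}_1^A(M,N)=0$ when $M$ is $\mathcal C$-projective, because the complex is $M\otimes_A-$ applied to the bar resolution of $N$.

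Take $N={}^*A$, so that $DM\cong(M\otimes_AN)^*$. Condition (e) says that $J\otimes_AN\to N$ is a monomorphism. Thus $\operatorname{Tor}^A_1(B,N)=0$.

For a right $B$-module $M$, consider the exact sequence
$$0\to K\to M\otimes B\to M\to0.$$
On $B$-modules, $-\otimes_AN$ agrees with $-\otimes_B(N/JN)$. This functor preserves the sequence, since $B$ is exact and so $\operatorname{Tor}_1^B(M,N/JN)=0$. Also $\operatorname{Tor}_1^A(M\otimes B,N)=0$. The long exact sequence gives $\operatorname{Tor}^A_1(M,N)=0$.

Every right $A$-module has a finite filtration whose quotients are $B$-modules. Hence $\operatorname{Tor}_1^A(-,N)=0$, and $D$ is exact.

**(a)⇒(c).** By Remark 2.2, each $\sigma_j=DB_j$ is nonzero. By the proof of (b)⇒(d), it is an invertible $B_{i(j)}$-$B_j$-bimodule.

Suppose $i(j)=i(j')=i$ with $j\neq j'$. Then $\sigma_j\oplus\sigma_{j'}$ lies in the right annihilator of $\mathfrak m_i$. That annihilator is $D'B_i$, which is a simple bimodule by Remark 2.2. This is a contradiction. So $j\mapsto i(j)$ is a permutation, and $\sigma$ is an invertible $B$-bimodule. ∎

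**Remark 5.2.** The classical double annihilator criterion does not extend, even to fusion categories. Let $X$ be simple and not invertible, and let $A=\mathbf 1\oplus X$ be the square-zero extension. Its only one-sided ideals are $0$, $X$ and $A$, and each equals its double annihilator. But $\sigma=X$, so $A$ is not QF by (c).

## 6. Proof of Theorem E

We use the following facts about the Delannoy category $\mathcal D$ from [HS] and [HSS, §§1–2]. Let $G=\operatorname{Aut}(\mathbb R,<)$.

- $\mathcal D$ is a semisimple symmetric tensor category over any field $k$. Its objects are modules over a $k$-algebra, and kernels are computed on the underlying vector spaces.
- Each $G$-stable subset $X\subset\mathbb R^n$ gives an object $F(X)$. It consists of the functions $X\to k$ that are invariant under the stabiliser of some finite subset of $\mathbb R$. We have $F(X)\otimes F(Y)=F(X\times Y)$, and disjoint unions give direct sums.
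- Morphisms $F(X)\to F(Y)$ are $G$-invariant integral kernels. Integration is with respect to the compactly supported Euler characteristic, so a point has measure $1$ and an open interval has measure $-1$.
- $F(X)$ is self-dual under the pairing $\int\varphi\psi$. For an equivariant map $p$, the pullback $p^*$ is dual to integration along fibres $p_*$.

If $X$ is transitive, then $F(X)$ with pointwise multiplication is a simple algebra. Indeed, multiplication is restriction to the diagonal of $X\times X$, and extension by zero splits it as a bimodule map. So every module is a summand of a free module, and $F(X)$ is exact. Since $\operatorname{Hom}(\mathbf 1,F(X))=k$, Lemma 5.1 shows that $F(X)$ is simple.

### The construction

Let $V=F(\mathbb R)$. The matrix algebra $E=V\otimes V^*=F(\mathbb R^2)$ has product
$$(fg)(x,z)=\int f(x,y)\,g(y,z)\,dy.$$
Put $\Omega=\{(x,y):x<y\}$ and
$$\Delta=F(\{x=y\}),\qquad I=F(\Omega),\qquad T=\Delta\oplus I.$$
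Then $T\subset E$ is the subalgebra of upper triangular matrices, and $I$ is an ideal of $T$. The diagonal subalgebra $\Delta$ is $F(\mathbb R)$ with pointwise multiplication.

Let $e=-1_\Omega$. This function is invariant, so it defines a morphism $\mathbf 1\to I$. For $x<z$, the value $e^2(x,z)$ is the measure of the interval $(x,z)$, which is $-1$. For $x\ge z$ it is $0$. So $e$ is a nonzero strictly upper triangular idempotent. Define
$$A=eTe=eIe,$$
an algebra in $\mathcal D$ with unit $e$.

### $A$ is simple

The algebra $\Delta\otimes\Delta=F(\mathbb R^2)$ acts on the $\Delta$-bimodule $I$ by pointwise multiplication. So a sub-bimodule of $I$ is an ideal of the pointwise algebra $F(\Omega)$. That algebra is simple because $\Omega$ is transitive. Hence $I$ is a minimal ideal of $T$, and in particular $TeT=I$.

If $\mathfrak a$ is a nonzero ideal of $A$, then $T\mathfrak aT=I$. Therefore
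$$\mathfrak a=(eTe)\,\mathfrak a\,(eTe)=e(T\mathfrak aT)e=eIe=A.$$

### $A$ is not QF

Put $W=eV\neq0$. Then $W^*=V^*e$, and $A$ is a subalgebra of $R=eEe=W\otimes W^*$.

**Step 1: $A\neq R$.** The trace $E\to\mathbf 1$, given by $f\mapsto\int f(x,x)\,dx$, vanishes on $I$ and hence on $A$. Its restriction to $R$ is the evaluation pairing of the nonzero object $W$, so it is nonzero.

**Step 2: evaluation $V^*\otimes_TV\to\mathbf 1$ is invertible.** Both $V$ and $V^*$ are regular $\Delta$-modules. Hence
$$V^*\otimes_\Delta V=F(\mathbb R),\qquad V^*\otimes_\Delta I\otimes_\Delta V=F(\Omega).$$
Let $p,q:\Omega\to\mathbb R$ be the two projections. Under these identifications, the action of $I$ on $V$ becomes $p_*$, and its action on $V^*$ becomes $q_*$. Therefore
$$V^*\otimes_TV=\operatorname{coker}(p_*-q_*).$$
The dual of this object is $\ker(p^*-q^*)$. It consists of the functions with $\varphi(x)=\varphi(y)$ for all $x<y$, which are the constants. So $V^*\otimes_TV\cong\mathbf 1$. Evaluation is nonzero, so it is an isomorphism.

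**Step 3: evaluation $W^*\otimes_AW\to\mathbf 1$ is invertible.** The maps $p^*$ and $q^*$ are injective, so $p_*$ and $q_*$ are epimorphisms. Hence $V=IV=TeV$ and $V^*=V^*I=V^*eT$. The first equality gives an exact sequence of left $T$-modules
$$0\to K\to Te\otimes_AeV\to V\to0.$$
Multiplying by $e$ turns the surjection into the isomorphism $A\otimes_AeV\to eV$. So $eK=0$.

The right $T$-module $V^*$ is a quotient of $V^*\otimes eT$. Thus $V^*\otimes_TK$ is a quotient of $V^*\otimes eK=0$. Applying $V^*\otimes_T-$ to the sequence and using Step 2, we obtain
$$W^*\otimes_AW=V^*e\otimes_AeV\ \cong\ V^*\otimes_TV\ \cong\ \mathbf 1.$$

**Step 4: conclusion.** By Step 3, the multiplication
$$R\otimes_AR=W\otimes(W^*\otimes_AW)\otimes W^*\longrightarrow R$$
is invertible. Its section $R\otimes_AA\to R\otimes_AR$ is then invertible too, so $R\otimes_A(R/A)=0$.

Suppose $A$ were QF. Apply Lemma 3.1(b) to the inclusion $A\subset R$ of right modules and to the left module $R/A$. It gives a monomorphism
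$$R/A\longrightarrow R\otimes_A(R/A)=0,$$
contradicting Step 1. So $A$ is not QF. By Theorem A, the module $A^*$ is not $\mathcal D$-projective, so $A$ is not exact. ∎
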